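\documentclass[leqno,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stratified periodic fluids of finite energy]{On the low Froude number limit\\ for periodic fluids of finite energy}
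\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous Boussinesq system without density diffusion on an arbitrary three-dimensional torus as the Froude number tends to zero. For all $L^2$ data, we prove that Leray solutions converge along subsequences, after filtering, to solutions of the resonant limit system. The convergence holds in the energy norm, uniformly for all times. The limit is unique if the slow part of the initial velocity is in $L^3$, and in particular for $H^{1/2}$ data. These exponents are optimal: we construct a datum lying in every $L^p$, $p<3$, and every $H^s$, $s<1/2$, from which two different limits arise.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour as $\eps\to0$ of the system
\begin{equation}\label{PBS}\tag{PBS$_\eps$}
\left\{
\begin{aligned}
&\partial_t v^\eps+v^\eps\cdot\nabla v^\eps-\nu\Delta v^\eps-\eps^{-1}\rho^\eps e_3=-\eps^{-1}\nabla\Phi^\eps,\\
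&\partial_t\rho^\eps+v^\eps\cdot\nabla\rho^\eps+\eps^{-1}v_3^\eps=0,\\
&\dive v^\eps=0,\qquad (v^\eps,\rho^\eps)|_{t=0}=V_0^\eps,
\end{aligned}\right.
\end{equation}
on $\T^3=\prod_{i=1}^3\R/2\pi a_i\mathbb Z$, where the $a_i>0$ are arbitrary. Here $v^\eps$ is the velocity, $\rho^\eps$ is the deviation of the density from a stable linear profile, $\nu>0$ is the viscosity and $\eps$ is the Froude number. Buoyancy splits the motion into a slow flow along horizontal layers and internal waves of period of order $\eps$. On a torus these waves cannot escape, and they interact through resonances.

Problems of this kind are treated by filtering out the waves \cite{Sch,Gre,Gal,EM}. For rotating fluids, Babin, Mahalov and Nicolaenko \cite{BMN} found that the resonant interactions obey two-dimensional estimates. This leads to the strong convergence of Leray solutions \cite[Chapter 6]{CDGG}.

For stratified fluids \emph{with} density diffusion, Scrobogna \cite{Scr} considered periodic data of zero horizontal average. He identified the weak limits for $L^2$ data, and proved strong convergence on non-resonant tori for data in $H^s$, $s>1/2$, under further anisotropic assumptions. In the whole space, again with diffusion, Charve \cite{Cha} proved the convergence of Leray solutions in local space-time norms when the slow part of the datum is in $H^{1/2+\delta}$.

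The closest result to ours is due to Ngo and Scrobogna \cite[Theorem 1.2]{NS}. They treat \eqref{PBS} itself, on every torus and with arbitrary horizontal averages. For a datum in $H^s$ with $s>9/2$, they obtain an asymptotic expansion in $C_\loc(\R_+;H^{s-2})$. Our aim is to remove the regularity assumption altogether and to make the expansion uniform in time. There are three difficulties.
\begin{enumerate}
\item The density is not smoothed, and its horizontal average does not decay.
\item The slow flow is supercritical in $L^2(\T^3)$, unlike that of a rotating fluid. No strong solution is available for comparison.
\item As we shall prove, the limit system does have several solutions for some $L^2$ data.
\end{enumerate}

\subsection{Notation}
We write $x=(x_h,x_3)$ and $x_h^\perp=(-x_2,x_1)$, and $\underline f(x_3)$ is the horizontal average of $f$. Frequencies range over $\prod a_i^{-1}\mathbb Z$, and $P_{\le K}$, $P_{>K}$ are the sharp frequency cut-offs. All fields on $\T^3$ have zero average. We denote by $\|\cdot\|$ and $\la\cdot,\cdot\ra$ the norm and scalar product of $L^2$, for the normalized measure, and we set $\|f\|_s=\||D|^sf\|$. Constants may depend on the torus.

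Let $L^2_\sigma$ be the space of fields $V=(v,\rho)\in L^2(\T^3;\R^4)$ with $\dive v=0$. Let $\bP$ be the orthogonal projection onto it, and set
\[
\cA V=(0,0,-\rho,v_3),\qquad \cL(\tau)=e^{-\tau\bP\cA}.
\]
Let $\bP_h$ be the two-dimensional Leray projector acting in each layer, and put $\Pi V=(\bP_hv_h,0,\underline\rho)$. Fields in the range of $\Pi$ are called \emph{slow}, and fields in its kernel are called \emph{waves}. We always decompose $U\in L^2_\sigma$ as
\[
U=S+W,\qquad S=\Pi U=(u,0,\theta),\qquad \Theta=(0,0,0,\theta),\qquad U^\flat=U-\Theta .
\]
In the notation of \cite{NS}, $u=\underline u^h+\overline u^h$, $\theta=\underline U^4$ and $W=U_{\rm osc}$.

A \emph{Leray solution} of \eqref{PBS} is a weakly continuous distributional solution $V^\eps:\R_+\to L^2_\sigma$ such that
\begin{equation}\label{EI}
\|V^\eps(t)\|^2+2\nu\int_0^t\|\nabla v^\eps\|^2\le\|V^\eps_0\|^2\qquad\text{for all }t\ge0 .
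\end{equation}
Galerkin's method provides one for each datum.

\subsection{Results}
Let $Q$ be the resonant part of the transport term, defined in Section \ref{s:filter}. The limit system is
\begin{equation}\label{S0}\tag{S$_0$}
\left\{
\begin{aligned}
&\partial_tu+\bP_h(u\cdot\nabla_hu)-\nu\Delta u=0,\qquad \partial_t\theta=0,\\
&\partial_tW+Q(W,W)+Q(S,W)+Q(W,S)-\tfrac\nu2\Delta W=0,\\
&U|_{t=0}=V_0 .
\end{aligned}\right.
\end{equation}
A \emph{finite energy solution} is a weakly continuous distributional solution $U:\R_+\to L^2_\sigma$ with $U^\flat\in L^2(\R_+;H^1)$ and $\|U(t)\|\le\|V_0\|$ for all $t$. We define the remainder
\[
R^\eps=V^\eps-\cL(t/\eps)U=V^\eps-S-\cL(t/\eps)W,
\]
and we denote its velocity part by $r^\eps$.

\begin{theorem}\label{main}
Let $V_0^\eps\to V_0$ in $L^2_\sigma$, and let $V^\eps$ be arbitrary Leray solutions of \eqref{PBS}.
\begin{enumerate}
\item[(i)] Every sequence $\eps\to0$ has a subsequence along which
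\begin{equation}\label{conv}
\sup_{t\ge0}\|R^\eps(t)\|^2+\int_0^\infty\|\nabla r^\eps\|^2\,dt\longrightarrow0
\end{equation}
for some finite energy solution $U$ of \eqref{S0}.
\item[(ii)] If $\bP_hv_{0,h}\in L^3$, then \eqref{S0} has only one finite energy solution, and \eqref{conv} holds for the whole family.
\item[(iii)] Every finite energy solution of \eqref{S0} is the limit, in the sense of \eqref{conv}, for some family of data converging to $V_0$ in $L^2_\sigma$.
\end{enumerate}
\end{theorem}

In (ii), the waves and the density are only required to have finite energy. The condition on the slow velocity is optimal in both the Lebesgue and the Sobolev scales.

\begin{theorem}\label{sharp}
On every torus there is a datum $V_0=(u_0,0,0)$, with $u_0\in L^p\cap H^s$ for all $p<3$ and $s<1/2$, for which \eqref{S0} has two distinct finite energy solutions. Moreover, there are $\eps_n\to0$ and smooth data converging to $V_0$ in all these spaces, such that the Leray solutions satisfy \eqref{conv} with one of the two solutions for even $n$ and with the other for odd $n$.
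\end{theorem}

Finally, Theorem \ref{main} can be upgraded for regular data. This recovers the theorem of \cite{NS} in a wider range and with no loss of derivatives.

\begin{theorem}\label{strong}
\begin{enumerate}
\item[(i)] Suppose that $V_0^\eps\to V_0$ in $H^{1/2}$. For all small $\eps$, every Leray solution satisfies $v^\eps\in C(\R_+;H^{1/2})\cap L^2_\loc(\R_+;H^{3/2})$. Moreover $\sup_{t\ge0}\|r^\eps(t)\|_{1/2}\to0$.
\item[(ii)] Suppose that $V_0^\eps\to V_0$ in $H^s$, $s>3/2$. For all small $\eps$, the Leray solution is unique and belongs to $C(\R_+;H^s)$. Moreover $R^\eps\to0$ in $C_\loc(\R_+;H^s)$.
\end{enumerate}
\end{theorem}

\begin{rem}
The waves are damped by $\frac\nu2\Delta$, whereas \cite{NS} has $\nu\Delta$. The factor $\frac12$ is necessary, since a wave keeps half of its energy in the density. It can be checked on a single plane wave, which is an exact solution with exponents given by $\lambda^2+\nu|k|^2\lambda+\eps^{-2}|k_h|^2/|k|^2=0$. Note also that the convergence argument of \cite{NS} fixes the time interval before choosing $\eps$. We use no result of that paper.
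\end{rem}

\begin{rem}
The data in the second part of Theorem \ref{sharp} depend on $\eps$. We do not know whether convergence of the whole family can fail for a datum independent of $\eps$.
\end{rem}

\begin{rem}
Theorem \ref{sharp} follows the idea of Jia and \v Sver\'ak \cite{JS} that instability in similarity variables causes non-uniqueness. Albritton, Bru\'e and Colombo \cite{ABC} carried it out for the forced Navier--Stokes equations, using Vishik's vortex \cite{Vis}. For the unforced equations see \cite{HWY,HQSZ}; the second of these works starts from Gaussian swirls. Those results concern other equations and do not apply to \eqref{S0}. Here we exploit the fact that every swirling solution of the heat equation solves the first line of \eqref{S0} on $\R^3$. We place Vishik's vortex in one layer, and trap its unstable mode there by a fast differential rotation.
\end{rem}

Replacing $V^\eps(t)$ by $\nu^{-1}V^\eps(t/\nu)$ and $\eps$ by $\nu\eps$, we assume from now on that $\nu=1$.

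\subsection{Elements of transport and Navier--Stokes theory}\label{s:tools}
We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}. Let $a\in L^2_\loc(\R_+;H^1)$ be divergence-free, let $g\in L^2_\loc(\R_+;L^2)$, and let the index $\delta$ denote mollification in space. Then
\begin{equation}\label{DL}
a\cdot\nabla g_\delta-\dive(ag)_\delta\to0\quad\text{in }L^1_\loc(\R_+;L^1).
\end{equation}
We let $\beta_M$ be the $C^1$ function equal to $y^2$ on $[-M,M]$ and affine on either side.

We also use the Fujita--Kato theory \cite[Chapter 3]{CDGG}. For a datum in $H^{1/2}$ and a force in $L^2_\loc(\R_+;H^{-1/2})$, the Navier--Stokes equations have a maximal solution $v\in C([0,T^*);H^{1/2})\cap L^2_\loc([0,T^*);H^{3/2})$. Every Leray--Hopf solution coincides with it on $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|v\|_1^4=\infty$.

\section{Analysis of the wave operator}

For $k_h\ne0$, set
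\[
\omega(k)=\frac{|k_h|}{|k|},\qquad p(k)=\frac{(-k_3k_h,|k_h|^2)}{|k_h||k|},\qquad e_0=\Big(\frac{k_h^\perp}{|k_h|},0,0\Big),\qquad e_\pm=\frac{(p,\pm i)}{\sqrt2}.
\]
The vectors $e_0,e_+,e_-$ form an orthonormal basis of the divergence-free modes of frequency $k$. The Leray projection of $e_3$ is $\omega p$, and $p_3=\omega$. Hence
\[
\cL(\tau)e_0=e_0,\qquad \cL(\tau)e_\pm=e^{\pm i\tau\omega(k)}e_\pm .
\]
For $k_h=0$ we have $\hat v_3(k)=0$, and $\cL(\tau)$ is the identity. Thus $\cL(\tau)$ is unitary on each mode and fixes the slow fields, and its mean in $\tau$ is $\Pi$. The waves are spanned by the $e_\pm$, so their horizontal velocity has zero horizontal curl.

Let $v^\tau$ be the velocity part of $\cL(\tau)U$. Half of the squared norm of $e_\pm$ lies in the velocity. Taking means in $\tau$, we get
\begin{equation}\label{half}
\operatorname{mean}\,\cL(-\tau)(v^\tau,0)=(u,0,0)+\tfrac12W,\qquad
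\operatorname{mean}\,|\hat v^\tau(k)|^2=|\hat u(k)|^2+\tfrac12|\hat W(k)|^2 .
\end{equation}

\section{The filtered equation and the limit system}\label{s:filter}

For $F,G\in L^2_\sigma$, let $f^\tau$ be the velocity part of $\cL(\tau)F$, and put
\[
Q^\tau(F,G)=\cL(-\tau)\bP\big(f^\tau\cdot\nabla\cL(\tau)G\big).
\]
Each Fourier coefficient of $Q^\tau(F,G)$ is a uniformly convergent series of trigonometric polynomials in $\tau$. We define $Q(F,G)$ by taking its mean. Since $\dive f^\tau=0$, both $Q^\tau$ and $Q$ satisfy
\begin{equation}\label{Qb}
|\widehat{Q(F,G)}(n)|\le\sum_{k+m=n}\min(|m|,|n|)\,|\hat F(k)||\hat G(m)| .
\end{equation}
We prove the identities below for trigonometric polynomials. They extend by density whenever the terms are controlled by \eqref{Qb} or by Lemma \ref{l:res}.

\subsection{Explicit form of the interactions}
The cancellations in the next lemma are known \cite{EM,Scr,NS}. We give a short proof in physical space.

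\begin{lemma}\label{l:alg}
If $S=(u,0,\theta)$ is slow and $W$ is a wave, then
\[
Q(S,S)=(\bP_h(u\cdot\nabla_hu),0,0),\qquad \Pi Q(S,W)=\Pi Q(W,S)=\Pi Q(W,W)=0 .
\]
Moreover $\la Q(F,G),H\ra=-\la Q(F,H),G\ra$. In particular $\la Q(S,W)+Q(W,S),W\ra=0$.
\end{lemma}

\begin{proof}
The antisymmetry holds for each $Q^\tau$. The first three identities follow because the mean of $\cL$ is $\Pi$. For the fourth, write $\cL(\tau)W=(w,\sigma)$ and $\xi=\partial_3w_h-\nabla_hw_3$. Then $\partial_\tau\sigma=-w_3$ and $\partial_\tau\xi=-\nabla_h\sigma$. Since $\curl_hw_h=0$,
\[
w\cdot\nabla w_h=\tfrac12\nabla_h|w|^2+w_3\xi=\tfrac12\nabla_h(|w|^2-\sigma^2)-\partial_\tau(\sigma\xi),\qquad
\underline{w\cdot\nabla\sigma}=-\tfrac12\partial_\tau\partial_3\underline{\sigma^2}.
\]
Derivatives in $\tau$ have zero mean, and $\bP_h$ annihilates horizontal gradients. This gives $\Pi Q(W,W)=0$. Finally, $\la Q(W,S),W\ra=-\la Q(W,W),S\ra=0$.
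\end{proof}

The following product rule goes back to \cite{BMN}; see also \cite[Lemma 6.6]{CDGG} and \cite[Section 6.3]{NS}.

\begin{lemma}\label{l:res}
For waves $F,G,H$ and $s\in\R$,
\begin{align}
|\la Q(F,G),H\ra|&\lesssim\|F\|_{1/2}\min\big(\|G\|_{1/2}\|H\|_1,\ \|G\|_{3/2}\|H\|\big),\label{res}\\
\|Q(F,\Theta)\|_s&\le\|\theta\|\,\|F\|_{s+1}.\label{theta}
\end{align}
\end{lemma}

\begin{proof}
Only triples $n=k+m$ with $\pm\omega(k)\pm\omega(m)=\omega(n)$ contribute to \eqref{res}. With $a,b,c$ the squares of these three frequencies, this implies $a^2+b^2+c^2=2(ab+bc+ca)$. Fix $k_h$ and $n$, and multiply by $|k|^4|m|^4$. We get a polynomial equation of degree $8$ in $k_3$, with leading coefficient $c^2\ne0$. So at most $8$ values of $k_3$ are resonant.

For a nonnegative sequence $f$, put $\tilde f(k_h)=\|f(k_h,\cdot)\|_{\ell^2}$. The Cauchy--Schwarz inequality in $k_3$ and then in $n_3$ gives
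\[
\sum_{\rm resonant}f(k)g(m)h(n)\le\sqrt8\sum_{k_h+m_h=n_h}\tilde f(k_h)\tilde g(m_h)\tilde h(n_h).
\]
Now \eqref{res} follows from \eqref{Qb} and $H^{1/2}(\T^2)\subset L^4(\T^2)$.

In $Q(F,\Theta)$, resonance forces $k_h=n_h$ and $k_3=\pm n_3$. The case $k=n$ is excluded because $\hat\theta(0)=0$. Hence the $n$th coefficient is at most $|n|\|\theta\||\hat F(n_h,-n_3)|$.
\end{proof}

\subsection{Weak limits}
The filtered unknown $U^\eps=\cL(-t/\eps)V^\eps$ solves
\begin{equation}\label{filt}
\partial_tU^\eps+Q^{t/\eps}(U^\eps,U^\eps)=\cL(-t/\eps)(\Delta v^\eps,0).
\end{equation}

\begin{prop}\label{p:weak}
Let $V_0^\eps\to V_0$ in $L^2_\sigma$. Every sequence $\eps\to0$ has a subsequence along which each $\hat U^\eps(\cdot,k)$ converges locally uniformly to $\hat U(\cdot,k)$, where $U$ is a finite energy solution of \eqref{S0}. Moreover, locally uniformly in $t$,
\begin{equation}\label{diss}
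2\int_0^t|\hat v^\eps(k)|^2\to\int_0^t\big(2|\hat u(k)|^2+|\hat W(k)|^2\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{EI} and \eqref{Qb}, each $\hat U^\eps(\cdot,k)$ is bounded and Lipschitz uniformly in $\eps$. Ascoli's theorem gives the subsequence. The Riemann--Lebesgue lemma and \eqref{half} give \eqref{diss}. By \eqref{EI} and Fatou's lemma, $\|U(t)\|\le\|V_0\|$ and $U^\flat\in L^2(\R_+;H^1)$.

Consider the $n$th coefficient of the nonlinear term in \eqref{filt}. The modes $|k|>K$ of the transporting velocity contribute at most $|n|K^{-1}\|\nabla v^\eps\|\|V^\eps\|$. This is $O(1/K)$ in $L^2(\R_+)$, uniformly in $\eps$. The finitely many remaining terms pass to the limit by the Riemann--Lebesgue lemma. We obtain $\partial_tU+Q(U,U)=(\Delta u,0,0)+\frac12\Delta W$, which is \eqref{S0} by Lemma \ref{l:alg}.
\end{proof}

\section{Global regularity for the limit system}

No energy inequality from positive times is known a priori for the limits just obtained. We show that none is needed.

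\begin{prop}\label{p:lim}
Let $U$ be a finite energy solution of \eqref{S0}.
\begin{enumerate}
\item[(i)] If $t_0\ge0$ and $U^\flat(t_0)\in H^1$, then $U^\flat\in L^\infty(t_0,\infty;H^1)\cap L^2(t_0,\infty;H^2)$. If $U^\flat(t_0)\in H^s$ with $s\ge1$, then $U^\flat\in L^\infty(t_0,T;H^s)\cap L^2(t_0,T;H^{s+1})$ for all $T$. In particular $U^\flat$ is smooth for $t>0$.
\item[(ii)] $U\in C(\R_+;L^2)$, $U^\flat$ decays exponentially in $L^2$, and
\begin{equation}\label{EE}
\|u(t)\|^2+2\int_0^t\|\nabla u\|^2=\|u_0\|^2,\qquad \|W(t)\|^2+\int_0^t\|\nabla W\|^2=\|W_0\|^2 .
\end{equation}
\item[(iii)] If $u_0\in L^3$, then $U$ is the only finite energy solution with its datum.
\item[(iv)] If $V_0\in H^{1/2}$, then $U(\R_+)$ is relatively compact in $H^{1/2}$, and $U^\flat\in L^2(\R_+;H^{3/2})$.
\end{enumerate}
\end{prop}

Note that $U^\flat(t_0)\in H^1$ for almost every $t_0$. Also, $U$ is strongly continuous at $t=0$, because it is weakly continuous and $\|U(t)\|\le\|V_0\|$.

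\subsection{The dynamics of $u$}
The vorticity $\zeta=\curl_hu$ belongs to $L^2(\R_+\times\T^3)$ and solves $\partial_t\zeta+\dive_h(u\zeta)=\Delta\zeta$. We mollify this equation and multiply it by $\beta_M'(\zeta_\delta)$. Since $\beta_M'$ is bounded, \eqref{DL} gives
\[
\int\beta_M(\zeta_\delta(t))+2\int_{t_0}^t\|\nabla\tau_M(\zeta_\delta)\|^2\le\|\zeta(t_0)\|^2+o(1)\qquad(\delta\to0),
\]
where $\tau_M$ is the truncation at $\pm M$. Letting $\delta\to0$ and then $M\to\infty$, we find that $\zeta$, and hence $\nabla_hu$, belongs to $L^\infty(t_0,\infty;L^2)\cap L^2(t_0,\infty;H^1)$.

It follows that $\partial_tu\in L^2(t_0,\infty;H^{-1})$. We may therefore estimate a vertical difference quotient $w$ of $u$ in $L^2$:
\[
\frac d{dt}\|w\|^2+2\|\nabla w\|^2\le2\|\nabla_hu\|\|w\|_{L^4}^2\le\|\nabla w\|^2+C\|\zeta\|^4\|w\|^2 .
\]
As $\|\zeta\|^4$ is integrable on $(t_0,\infty)$, we obtain $u\in L^\infty(t_0,\infty;H^1)\cap L^2(t_0,\infty;H^2)$. The first equality in \eqref{EE} follows between positive times, and then from $t=0$ by continuity.

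Suppose that $u_0\in L^3$. Then $e^{t\Delta}u_0\in L^5(\R_+\times\T^3)$. The operator $e^{t\Delta}\bP_h\dive_h$ maps $L^{5/2}$ to $L^5$ with norm $O(t^{-4/5})$. Kato's fixed point argument thus gives a solution $u^*\in L^5((0,T)\times\T^3)$ for small $T$. Since $u^*\otimes u^*\in L^2$, it lies in $C([0,T];L^2)\cap L^2(0,T;H^1)$. For $t>0$, the difference $w=u-u^*$ satisfies
\[
\tfrac12\frac d{dt}\|w\|^2+\|\nabla w\|^2\le C\|u^*\|_{L^5}\|w\|^{2/5}\|\nabla w\|^{8/5}.
\]
Since $\|w(t)\|\to0$ as $t\to0$, Gronwall's lemma gives $u=u^*$ on $[0,T]$. The same estimate gives uniqueness for later times, where $u$ is bounded in $H^1\subset L^5$.

\subsection{The dynamics of $W$}
By \eqref{Qb}, Lemma \ref{l:res} and the regularity of $u$, we have $\partial_tW\in L^2(t_0,\infty;H^{-1})$. Lemma \ref{l:alg} then gives the second equality in \eqref{EE}. Together with Poincar\'e's inequality, this proves (ii).

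Let $Z$ be the difference of $W$ and another solution with the same slow part. By Lemma \ref{l:alg} and \eqref{res},
\[
\frac d{dt}\|Z\|^2+\|\nabla Z\|^2=2\la Q(Z,Z),W\ra\le C\|Z\|\|\nabla Z\|\|\nabla W\| .
\]
So $W$ is determined by $S$ and by its value at any initial time. This proves (iii).

By this uniqueness, we may estimate $W$ on the Galerkin approximations starting at $t_0$. From \eqref{Qb} and Lemma \ref{l:res},
\[
\|Q(W,W)\|\lesssim\|W\|^{1/2}\|W\|_1\|W\|_2^{1/2},\qquad
\|Q(S,W)+Q(W,S)\|\lesssim(\|u\|_2+\|\theta\|)\|W\|_1 .
\]
Consequently
\[
\frac d{dt}\|W\|_1^2+\tfrac12\|W\|_2^2\le C\big(\|W\|^2\|W\|_1^2+\|u\|_2^2\big)\|W\|_1^2+C\|\theta\|^2\|W\|_1^2 .
\]
The bracket and the last term are integrable on $(t_0,\infty)$. The first assertion of (i) follows.

\subsection{Propagation of Sobolev regularity}
We have $Q(U,U)=Q(U^\flat,U^\flat)+Q(W,\Theta)$. The weight $\varpi(k)=\min(|k|,K)^s$ satisfies $\varpi(k+m)\lesssim\varpi(k)+\varpi(m)$, and $\|\hat U^\flat\|_{\ell^1}\lesssim\|U^\flat\|_2$. Hence \eqref{Qb} and the proof of \eqref{theta} give, uniformly in $K$,
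\[
\frac d{dt}\|\varpi(D)U^\flat\|^2+\tfrac12\|\varpi(D)U^\flat\|_1^2\le C\big(\|U^\flat\|_2^2+\|\theta\|^2\big)\|\varpi(D)U^\flat\|^2 .
\]
Letting $K\to\infty$ proves the $H^s$ bound. Iterating it from almost every time gives smoothness.

Finally, \eqref{Qb} implies $\|Q(F,G)\|_{-1/2}\lesssim\|F\|_1\|G\|_1$, and \eqref{theta} gives $\|Q(W,\Theta)\|_{-1/2}\lesssim\|\theta\|\|W\|_1$. For $V_0\in H^{1/2}$, the usual fixed point in $L^4(0,T;H^1)$ therefore gives a solution with $U^\flat\in C([0,T];H^{1/2})\cap L^2(0,T;H^{3/2})$ for small $T$. It coincides with $U$ by the uniqueness argument above. Together with (i), this proves (iv). \qed

\section{Convergence as $\eps\to0$ and proof of the main result}

The horizontal average of the density is controlled for all times by the transport of $x_3+\eps\rho^\eps$. Conserved integrals of this quantity are a classical tool in the theory of available potential energy \cite{HM}.

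\begin{lemma}\label{l:cas}
Let $V^\eps$ be a Leray solution, and let $g(x_3)$ be smooth with zero average. For all $t\ge0$,
\begin{gather}
|\la\rho^\eps(t)-\rho_0^\eps,g\ra|\le\eps\|g'\|_{L^\infty}\|V_0^\eps\|^2,\label{cas}\\
\|\rho^\eps(t)\|^2=\|\rho^\eps_0\|^2-2\eps^{-1}\int_0^t\la v_3^\eps,\rho^\eps\ra .\label{rhoE}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{DL}, $(\partial_t+v^\eps\cdot\nabla)\rho^\eps_\delta+\eps^{-1}v_3^\eps\to0$ in $L^1_\loc(\R_+;L^1)$. Let $G$ be a periodic primitive of $g$. Multiplying by $G'(x_3+\eps\rho_\delta^\eps)$ and letting $\delta\to0$, we see that $\int G(x_3+\eps\rho^\eps(t))\,dx$ is constant. Taylor's formula and \eqref{EI} give \eqref{cas}. Multiplying instead by $\beta_M'(\rho^\eps_\delta)$, and letting $\delta\to0$ and $M\to\infty$, gives \eqref{rhoE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the subsequence and the solution $U$ of Proposition \ref{p:weak}.

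\emph{Step 1: bounded times.} Fix $T$ and $K$. The low modes $P_{\le K}R^\eps$ tend to zero uniformly on $[0,T]$. By \eqref{EI},
\[
\|P_{>K}V^\eps(t)\|^2+2\int_0^t\|P_{>K}v^\eps\|_1^2\le\|V_0^\eps\|^2-\|P_{\le K}U^\eps(t)\|^2-2\int_0^t\|P_{\le K}v^\eps\|_1^2 .
\]
By \eqref{diss} and the equalities \eqref{EE}, the right side converges uniformly on $[0,T]$ to
\[
\|P_{>K}U(t)\|^2+\int_0^t\big(2\|P_{>K}u\|_1^2+\|P_{>K}W\|_1^2\big).
\]
Since $U$ is continuous in $L^2$, this tends to zero uniformly on $[0,T]$ as $K\to\infty$. So \eqref{conv} holds on $[0,T]$.

\emph{Step 2: large times.} Approximate $\theta=\underline{\rho_0}$ in $L^2$ by smooth functions and use \eqref{cas}. This gives
\[
\sup_{t\ge0}\big|\la\rho^\eps(t),\theta\ra-\|\theta\|^2\big|\to0 .
\]
Hence \eqref{EI} yields, uniformly for $t\ge T$,
\[
\|V^\eps(t)-\Theta\|^2+2\int_T^t\|\nabla v^\eps\|^2\le\|V_0\|^2-2\int_0^T\|\nabla v^\eps\|^2-\|\theta\|^2+o(1).
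\]
By \eqref{diss}, Fatou's lemma and \eqref{EE}, the upper limit of the right side is at most $\|U^\flat(T)\|^2$. The same quantity bounds $\sup_{t\ge T}\|U^\flat(t)\|^2$ and $\int_T^\infty\|U^\flat\|_1^2$, and it tends to zero as $T\to\infty$. Since $R^\eps=(V^\eps-\Theta)-\cL(t/\eps)U^\flat$, this proves (i).

\emph{Step 3.} Part (ii) follows from (i) and Proposition \ref{p:lim}(iii). For (iii), let $U$ be any finite energy solution and let $\tau>0$. Then $u(\tau)\in L^3$, so by (ii) the Leray solutions with datum $U(\tau)$ satisfy \eqref{conv} with the limit $U(\tau+\cdot)$. As $\tau\to0$, $U^\flat(\tau+\cdot)\to U^\flat$ in $L^\infty(\R_+;L^2)\cap L^2(\R_+;H^1)$. It suffices to take $V_0^\eps=U(\tau(\eps))$ with $\tau(\eps)\to0$ slowly enough.
\end{proof}

\section{Loss of uniqueness below the critical regularity}

In this section $W=\theta=0$, so that \eqref{S0} reduces to
\begin{equation}\label{LNS}
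\partial_tu+\bP_h(u\cdot\nabla_hu)=\Delta u,\qquad\dive_hu=0 .
\end{equation}
We use Lebesgue measure, and cylindrical coordinates $(r,\vartheta,z)$ on $\R^3$.

\subsection{Self-similar swirls}
View $r$ as the radius in $\R^4$. Let $\Omega_0(r,z)$ be a real smooth function on $\R^5\setminus\{0\}$, homogeneous of degree $-2$. We call $\Omega=e^{\Delta_{\R^5}}\Omega_0$ a \emph{profile}. It is smooth, with $|\nabla^j\Omega|\lesssim(1+|x|)^{-2-j}$.

Since $\Delta(\Omega x_h^\perp)=(\Omega_{rr}+3r^{-1}\Omega_r+\Omega_{zz})x_h^\perp$, the heat flow on $\R^3$ of $u_*=\Omega_0x_h^\perp$ is
\[
\bar u(t,x)=t^{-1/2}\bar U(x/\sqrt t),\qquad\bar U=\Omega x_h^\perp .
\]
It solves \eqref{LNS}, because $\bar U\cdot\nabla_h\bar U=-\Omega^2x_h$ is a horizontal gradient. In the variables $(\log t,x/\sqrt t)$, the linearized operator is $L_\Omega=L_0-B_\Omega$, where
\[
L_0=\Delta+\tfrac12(1+x\cdot\nabla),\qquad B_\Omega w=\bP_h(\bar U\cdot\nabla_hw+w\cdot\nabla_h\bar U).
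\]
The generator $L_0$ satisfies $\re\la L_0w,w\ra=-\|\nabla w\|^2-\frac14\|w\|^2$.

For $m\ge1$, let $H_m$ be the space of divergence-free fields $w=e^{im\vartheta}(f(r)e_r+g(r)e_\vartheta)$ in $L^2(\R^2;\mathbb C^2)$. On the invariant space $L^2(\R_z;H_m)$, the operator $B_\Omega$ acts layer by layer and is bounded:
\begin{equation}\label{JK}
B_\Omega=J_\Omega+K_\Omega,\qquad J_\Omega w=\bP_h\big[\Omega(imw+2w^\perp)\big],\qquad K_\Omega w=\bP_h\big[r\Omega_r\,(w\cdot e_r)e_\vartheta\big].
\end{equation}
We use \eqref{JK} for any $\Omega$ such that $\Omega$ and $r\Omega_r$ are bounded. The operator $J_\Omega$ is skew-adjoint. If $\Omega$ depends only on $z$, then $B_\Omega=im\Omega$, since $\bP_hw^\perp=0$.

The divergence-free condition reads
\begin{equation}\label{div}
\partial_r(rf)=-img .
\end{equation}
So on a single layer, $K_\Omega$ is compact on $H_m$ whenever $r\Omega_r$ vanishes at $0$ and at $\infty$. In that case $\lambda+B_\Omega$ is Fredholm of index zero for $\re\lambda>0$, and the spectrum of $-B_\Omega$ in this half-plane consists of isolated eigenvalues.

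\begin{lemma}\label{l:layer}
There are $m\ge1$ and a profile $\Omega^1$ such that, with $B_0=B_{\Omega^1(\cdot,0)}$, the operator $-B_0$ has an eigenvalue $\lambda_0$ on $H_m$ with $\re\lambda_0>0$.
\end{lemma}

\begin{proof}
We use Vishik's vortex \cite{Vis}, in the truncated form of \cite[Theorem 2.1 and Proposition 2.2]{ABC}. There is a radial $\Omega_*\in C_c^\infty(\R^2)$ such that the Euler vorticity equation, linearized at $\Omega_*x_h^\perp$, has an eigenvalue of positive real part. Its eigenfunction is in $L^2$ and has angular dependence $e^{im\vartheta}$ with $m\ne0$. By conjugation we may take $m\ge1$. The eigenvalue equation shows that this vorticity has compact support. It has zero integral, so its velocity lies in $H_m$, and it is an eigenfunction of $-B_{\Omega_*}$.

Isolated eigenvalues persist under small bounded perturbations. It is therefore enough to approximate $\Omega_*$ by traces $\Omega(\cdot,0)$ of profiles in the norm $\|f\|_{L^\infty}+\|rf'\|_{L^\infty}$. For $b>0$, take
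\[
\Omega_0=(r^2+bz^2)^{-1}=\int_0^\infty e^{-s(r^2+bz^2)}ds,\qquad
\Omega(r,0)=\int_0^\infty\frac{e^{-sr^2/(1+4s)}\,ds}{(1+4s)^2(1+4bs)^{1/2}} .
\]
Suppose that a continuous functional $\ell$ annihilates all these traces. The function $F(s)=(1+4s)^{-2}\ell(e^{-sr^2/(1+4s)})$ is continuous and integrable, and for all $c>0$,
\[
0=\int_0^\infty\frac{F(s)\,ds}{\sqrt{c+s}}=\int_0^\infty\frac{e^{-ct}}{\sqrt{\pi t}}\int_0^\infty e^{-st}F(s)\,ds\,dt .
\]
The Laplace transform is injective, so $F=0$. Thus $\ell(e^{-\sigma r^2})=0$ for $0<\sigma<1/4$, and by analyticity for all $\sigma>0$.

Write $\Omega_*=g(r^2)$. By Weierstrass' theorem, $e^yg'(y)$ is a uniform limit on $[0,\infty)$ of polynomials in $e^{-y}$. Integrating from infinity shows that $\Omega_*$ is a limit, in our norm, of combinations of Gaussians. Hence $\ell(\Omega_*)=0$, and the Hahn--Banach theorem concludes the proof.
\end{proof}

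We next approximate a rigid rotation whose speed has a strict maximum in the layer $z=0$. Let
\[
\phi(z)=\int_0^\infty\xi e^{-\xi^2}\cos(\xi z)\,d\xi .
\]
Then $\phi(0)-\phi(z)=z^2/4+O(z^4)$, and $\phi(0)-\phi(z)\ge c\min(z^2,1)$.

\begin{lemma}\label{l:rot}
There are profiles $\Phi_n$ such that $D_n=B_{\Phi_n}-im\phi(z)$ satisfies, on $L^2(\R_z;H_m)$,
\[
|\re\la D_nw,w\ra|\le Cn^{-1}\|w\|^2,\qquad\|1_{r\le R}D_n\|\le C_R\,n^{-1}\quad\text{for each }R .
\]
\end{lemma}

\begin{proof}
For $\eta>0$, the function
\[
\frac{\eta^2r^2-z^2}{(\eta^2r^2+z^2)^2}=\int_0^\infty\xi e^{-\eta\xi r}\cos(\xi z)\,d\xi
\]
is an admissible $\Omega_0$. Set $\eta=e^{-s}$ and average over $s\in[n,2n]$. The resulting profile is
\[
\Phi_n=\int_0^\infty\xi e^{-\xi^2}\cos(\xi z)\,e^{\Delta_{\R^4}}\big[\psi_n(\xi|\cdot|)\big](r)\,d\xi,\qquad\psi_n(y)=\frac1n\int_n^{2n}\exp(-e^{-s}y)\,ds .
\]
We have $0\le\psi_n\le1$, $1-\psi_n(y)\le e^{-n}y$ and $|y\psi_n'(y)|\le1/n$. Also $e^{\Delta_{\R^4}}|\cdot|^{-1}\le r^{-1}$. Therefore
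\[
|\Phi_n|\le C,\qquad|r\partial_r\Phi_n|\le C/n,\qquad|\Phi_n-\phi|\le Ce^{-n}(1+r).
\]
Now $D_n=J_{\Phi_n-\phi}+K_{\Phi_n}$ with $\|K_{\Phi_n}\|\le C/n$, which gives the first bound. For the second, split $\Phi_n-\phi$ at $r=n$. The inner part is $O(ne^{-n})$. The kernel of $\bP_h$ is $O(|x_h-x_h'|^{-2})$, so $\|1_{r\le R}\bP_h1_{r\ge n}\|\le CR/n$ for $n\ge2R$. This handles the outer part.
\end{proof}

\subsection{Linear instability}

\begin{prop}\label{p:inst}
For some profile $\Omega$, the spectrum of $L_\Omega$ on $L^2(\R_z;H_m)$ meets $\{\re\lambda>0\}$.
\end{prop}

\begin{proof}
Fix $0<d<\re\lambda_0$ and put $\kappa=4d^2/m$. Let
\[
A=\sqrt n,\qquad\Omega=A\Omega^1+\kappa A^2\Phi_n,\qquad y=\sqrt A\,z .
\]
In the variables $(x_h,y)$, the operator $A^{-1}\big(L_\Omega+im\kappa A^2\phi(0)\big)$ becomes
\[
T_n=\partial_y^2+iq_n(y)-B_{\Omega^1(\cdot,y/\sqrt A)}-\kappa AD_n+A^{-1}\big(\Delta_h+\tfrac12(1+x_h\cdot\nabla_h+y\partial_y)\big).
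\]
Here $q_n(y)=m\kappa A\big(\phi(0)-\phi(y/\sqrt A)\big)$. It converges locally uniformly to $d^2y^2$, and $q_n\ge c\min(y^2,A)$. The formal limit of $T_n$ is $T=\partial_y^2+id^2y^2-B_0$.

\emph{Step 1: the limit operator.} Put $\mu=de^{-i\pi/4}$. The complex Hermite functions $h_j(y)$ are polynomials of degree $j$ multiplied by $e^{-\mu y^2/2}$. They satisfy $(\partial_y^2+id^2y^2)h_j=-(2j+1)\mu h_j$. They are total in $L^2(\R)$, because $\re\mu>0$. Suppose that $w,f\in L^2(\R_y;H_m)$ and $(\lambda-T)w=f$ in distributions. Then
\begin{equation}\label{herm}
\big(\lambda+(2j+1)\mu+B_0\big)\int h_jw\,dy=\int h_jf\,dy .
\end{equation}
So $\lambda-T$ is injective for all but countably many $\lambda$ with $\re\lambda>0$.

Let $\lambda_*=\lambda_0-\mu$, which has positive real part. Take $f=\overline{h_0(y)}\,g$ with $g$ outside the range of $\lambda_0+B_0$. By \eqref{herm} with $j=0$, the equation $(\lambda_*-T)w=f$ has no solution.

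\emph{Step 2: compactness.} Suppose that, along a subsequence,
\[
(\lambda_n-T_n)w_n=f_n\to f,\qquad w_n\rightharpoonup w,\qquad\lambda_n\to\lambda,\quad\re\lambda>0 .
\]
Test against $C_c^\infty$ functions and use Lemma \ref{l:rot}, with $A/n\to0$. This gives $(\lambda-T)w=f$. We claim that if $f=w=0$, then $\|w_n\|\to0$.

Write $K_n=K_{\Omega^1(\cdot,y/\sqrt A)}$. The real part of the scalar product of the equation with $w_n$ gives
\begin{equation}\label{real}
\re\lambda_n\|w_n\|^2+\|\partial_yw_n\|^2+A^{-1}\|\nabla_hw_n\|^2\le\|K_nw_n\|\|w_n\|+o(1).
\end{equation}
It is thus enough to prove that $K_nw_n\to0$. The function $r\partial_r\Omega^1$ is continuous and vanishes on the axis and at infinity. So it suffices to show, for each $R$, that $w_n\cdot e_r\to0$ in $L^2$ of the set
\[
\{R^{-1}\le r\le R,\ |y|\le R\sqrt A\}.
\]
On the part where $|y|\le Y$, this follows from \eqref{div}, the bound on $\partial_yw_n$ in \eqref{real}, and Rellich's theorem.

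For the remaining part, let $\chi_n=\chi(x_h,y/\sqrt A)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ for $r,|z|\le R$. Take the imaginary part of the scalar product of the equation with $\chi_n^2w_n$. The differential terms contribute at most $C_R(A^{-1/2}\|\partial_yw_n\|+A^{-1}\|\nabla_hw_n\|)\|w_n\|$, which is bounded by \eqref{real}. The term $AD_n$ is bounded by Lemma \ref{l:rot}. Therefore
\[
\int q_n\chi_n^2|w_n|^2\le C_R .
\]
The part where $|y|\ge Y$ thus carries mass at most $C_R/\min(Y^2,A)$. Letting $n\to\infty$ and then $Y\to\infty$ proves the claim.

\emph{Step 3: conclusion.} Suppose that no $T_n$ has spectrum in the right half-plane. Choose a circle centred at $\lambda_*$, inside that half-plane, on which $\lambda-T$ is injective. The resolvents of $T_n$ are uniformly bounded on this circle for large $n$. Otherwise Step 2, applied with $\|w_n\|=1$ and $f_n\to0$, would give a contradiction. By the maximum principle they are also bounded at $\lambda_*$. Step 2 then shows that $(\lambda_*-T)w=f$ is solvable for every $f$. This contradicts Step 1.
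\end{proof}

Fix such a profile. For a field $g(t,x)$ write $[g]_t=\sqrt t\,g(t,\sqrt t\,\cdot)$, so that $\|[g]_t\|=t^{-1/4}\|g(t)\|$. The linearization of \eqref{LNS} at $\bar u$ is well posed for $t\ge1$ on all horizontally divergence-free fields in $L^2(\R^3)$. Its solutions satisfy
\begin{equation}\label{linE}
\|g(T)\|^2+2\int_1^T\|\nabla g\|^2=\|g(1)\|^2-2\int_1^T\re\la g\cdot\nabla_h\bar u,g\ra .
\end{equation}
Let $\cS g(1)=[g]_e$, so that $\cS^kg(1)=[g]_{e^k}$. On $L^2(\R_z;H_m)$ we have $\cS=e^{L_\Omega}$. By Proposition \ref{p:inst} and the spectral inclusion theorem, $\cS$ has spectral radius greater than $1$.

If $g_n(1)\rightharpoonup0$ and $\|g_n(1)\|\le1$, then $g_n\to0$ locally in $L^2_{t,x}$ by the Aubin--Lions lemma. As $\nabla\bar u$ decays at infinity, \eqref{linE} gives $\limsup\|\cS g_n(1)\|\le e^{-1/4}$. So the essential spectral radius of $\cS$ is less than $1$.

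Let $P$ be the spectral projection of $\cS$ for the exterior of the closed unit disc. It is real, nonzero and of finite rank. We extend it to $L^2(\R^3)$ by composing with $\bP_h$. By the spectral gap, we can fix $k$ such that
\begin{equation}\label{gap}
\|g\|\le1,\ \|Pg\|\ge\tfrac12\quad\Longrightarrow\quad\|\cS^kPg\|\ge2\big(\|\cS^k(1-P)g\|+1+\|P\|\big).
\end{equation}

\subsection{Nonlinear instability on the torus}
Let $\mathcal C$ be the fundamental cell centred at $0$. Let $\chi$ be a radial cut-off equal to $1$ near $0$ and supported in the interior of $\mathcal C$. Define $u_0$ as the periodization of $\chi u_*$. It has zero average and zero horizontal divergence. It is smooth except for a singularity homogeneous of degree $-1$, so it lies in $L^p\cap H^s$ for $p<3$ and $s<1/2$.

Let $b=e^{t\Delta}u_0$ on $\T^3$. For $0<t\le1$, the difference $b-\bar u$ is bounded in $C^1(\mathcal C)$. Hence
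\begin{equation}\label{bb}
|\nabla^jb(t,x)|\le C_0(\sqrt t+|x|)^{-1-j}\qquad(j=0,1,\ x\in\mathcal C).
\end{equation}
Take a second radial cut-off $\chi_1$ in $\mathcal C$, equal to $1$ near the support of $\chi$. By the Gaussian decay of the heat kernel, $b$ differs from $\chi_1e^{t\Delta_{\R^3}}(\chi u_*)$ by $O(t^\infty)$ in $C^1(\mathcal C)$. The latter field has the form $a(t,r,z)x_h^\perp$. Its nonlinear term equals $\nabla_h\int_r^\infty a^2r'\,dr'$, and this potential is supported inside $\mathcal C$. Therefore
\[
f=-\bP_h(b\cdot\nabla_hb)=O(t^\infty)\quad\text{in }L^2(\T^3).
\]
If $u$ is a smooth solution of \eqref{LNS}, then $w=u-b$ solves
\[
\partial_tw-\Delta w+\bP_h(b\cdot\nabla_hw+w\cdot\nabla_hb+w\cdot\nabla_hw)=f .
\]
We restrict $w$ to $\mathcal C$, extend it by zero, and put $N(t)=\|[w]_t\|$. The energy estimate and \eqref{bb} give
\begin{equation}\label{crude}
N(t)\le(t/s)^{C_0}N(s)+C_1t\qquad(0<s\le t\le1).
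\end{equation}

\begin{lemma}\label{l:cone}
There is $\delta\in(0,e^{-k})$ with the following property. Let $s\le\delta$ and $t=e^ks$, and let $u$ be a smooth solution on $[s,t]$. If
\[
s^{C_0+1}\le N(s)\le\delta,\qquad\|P[w]_s\|\ge\tfrac12N(s),
\]
then $N(t)\ge N(s)$ and $\|P[w]_t\|\ge\frac12N(t)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $w_n$ with $s_n\to0$ and $\sigma_n=N(s_n)\to0$. Set $T=e^k$, and for $1\le t\le T$ put
\[
g_n=\sigma_n^{-1}\sqrt{s_n}\,w_n(s_nt,\sqrt{s_n}\,x),\qquad b_n=\sqrt{s_n}\,b(s_nt,\sqrt{s_n}\,x).
\]
These fields live on expanding tori, and $\|g_n(1)\|=1$. The rescaled force tends to zero in $L^2$, because $\sigma_n\ge s_n^{C_0+1}$. The quadratic term carries the factor $\sigma_n$, and it cancels in the energy identity:
\[
\|g_n(T)\|^2+2\int_1^T\|\nabla g_n\|^2=1-2\int_1^T\la g_n\cdot\nabla_hb_n,g_n\ra+o(1).
\]
By \eqref{bb} and Gronwall's lemma, $g_n$ is bounded in $L^\infty L^2\cap L^2H^1$. By the equation, $\partial_tg_n$ is bounded in $L^{4/3}H^{-1}$. Along a subsequence, $g_n$ converges to some $g$ locally in $L^2_{t,x}$, and weakly in $L^2(\R^3)$ at each time. Since $b_n\to\bar u$ locally in $C^1$, the limit $g$ is the energy solution of the linearized equation with datum $g(1)$.

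We have $|\nabla b_n|\le C(1+|x|)^{-2}$, so the integral on the right converges to the one in \eqref{linE}. Comparing the two identities gives $\limsup\|g_n(T)\|^2\le\|g(T)\|^2+1$. Thus
\[
\limsup\|[g_n]_T\|\le\|\cS^kg(1)\|+1 .
\]
Since $P$ has finite rank, $\|Pg(1)\|\ge\frac12$ and $P[g_n]_T\to\cS^kPg(1)$. By \eqref{gap},
\[
\limsup\|[g_n]_T\|\le\tfrac32\lim\|P[g_n]_T\|,\qquad\liminf\|[g_n]_T\|\ge2 .
\]
So both conclusions hold for large $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose a real field $\Psi=\nabla_h^\perp\psi$, with $\psi\in C_c^\infty(\R^3)$, such that $\|\Psi\|=1$ and $\|P\Psi\|\ge\frac12$. Such fields exist by density. Fix $t_0>0$ with $\max(1,C_1)t_0\le\delta/2$, and let $t_j=e^{-jk}t_0$. For large $n$ and $0\le\sigma\le\delta$, let $u^{n,\sigma}$ be the solution of \eqref{LNS} with
\[
u^{n,\sigma}(t_n)=b(t_n)+\sigma t_n^{-1/2}\Psi(\cdot/\sqrt{t_n}).
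\]
It is global and smooth by Propositions \ref{p:weak} and \ref{p:lim}, and it depends continuously on $\sigma$ in $L^2$. As $n\to\infty$, these data converge to $u_0$ in $L^p\cap H^s$ for all $p<3$ and $s<1/2$, uniformly in $\sigma$.

The quantity $\max_{0\le j\le n}N(t_j)$ is at most $\delta/2$ for $\sigma=0$, by \eqref{crude}. It is at least $\delta$ for $\sigma=\delta$. Choose $\sigma_n$ for which it equals $\delta$, and let $t_*$ be one of the $t_j$ where the maximum is attained. For $t_j\le t_*$, \eqref{crude} gives
\[
N(t_j)\ge\tfrac\delta2\,t_j^{C_0}\ge t_j^{C_0+1}.
\]
Lemma \ref{l:cone} therefore applies step by step from $t_n$ to $t_*$. It continues to apply afterwards, since $N(t_j)$ cannot decrease and so remains equal to $\delta$. Hence $N(t_0)=\delta$, and
\begin{equation}\label{sep}
\|u^{n,\sigma_n}(t_0)-u^{n,0}(t_0)\|\ge\tfrac12\delta t_0^{1/4}.
\end{equation}

For $\sigma\in\{0,\sigma_n\}$, consider \eqref{PBS} with the datum $(u^{n,\sigma}(t_n),0,0)$. By Theorem \ref{main}(ii), if $\eps$ is small enough in terms of $n$, all its Leray solutions are within $1/n$ of $(u^{n,\sigma}(t_n+\cdot),0,0)$ in the norm of \eqref{conv}. Choose such values of $\eps$, tending to zero, and apply Theorem \ref{main}(i) to both sequences. Along a common subsequence we obtain two finite energy solutions with datum $(u_0,0,0)$. Their wave parts vanish by \eqref{EE}. They differ at time $t_0$, by \eqref{sep} and continuity in time. Interlacing the two sequences completes the proof.
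\end{proof}

\section{Global strong solutions}

We prove Theorem \ref{strong}. The density is damped only weakly above the frequency $\eps^{-1/2}$, so we do not try to propagate its $H^{1/2}$ norm. Instead we climb to that frequency by induction on scales. We use truncated energies in the spirit of \cite{CKSTT}, and a compensating term as in \cite{SK}. The index $\eps$ is omitted.

\subsection{Energy flux through one scale}
For $N\ge1$ and a parameter $M\ge1$, put
\[
\mu(k)=\min(|k|/N,1),\qquad\la k\ra=\max(|k|/N,1),\qquad\gamma(k)=\min(|k|,M|k_h|)\la k\ra^{-2}.
\]
Let $X,Y,Z$ be the $\ell^2$ norms of
\[
\sx=\mu|\hat V|,\qquad\sy=\mu|k||\hat v|,\qquad\sz=\mu\gamma|\hat\rho| .
\]
Set also
\[
B=\|P_{\le N}v\|_{3/2},\qquad E_N=N\Big(\sup_{t\ge0}X^2+\int_0^\infty Y^2\Big),\qquad\alpha_N=NX(0)^2 .
\]
Note that $E_N$ is independent of $M$, that $E_{2N}\le2E_N$, and that $E_N\le2N\|V_0^\eps\|^2$.

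Let $\sigma$ be a real Lipschitz symbol with $|\nabla\sigma|\le4N^{-1}\mu^3\la k\ra^{-3}$; an example is $\sigma=\mu^4$. The quantity $|\la[\sigma(D),v\cdot\nabla]F,G\ra|$ is bounded by
\[
\cT_\sigma(F,G)=\sum_{n=k+l}|\sigma(n)-\sigma(k)|\,|\hat v(l)\cdot k|\,|\hat F(k)||\hat G(n)| .
\]

\begin{lemma}\label{l:tri}
With constants independent of $N$ and $M$,
\[
\cT_\sigma(v,V)\lesssim N^{1/2}XY^2,\qquad\cT_{\mu^4}(\rho,\rho)\lesssim N^{1/2}XYZ+M^{-1}XZB .
\]
\end{lemma}

\begin{proof}
Since $\hat v(l)\cdot k=\hat v(l)\cdot n$, the form is symmetric. We may thus assume that $|k|\le|n|$, provided that we allow $v$ in either position. The hypothesis on $\sigma$ then gives
\[
|\sigma(n)-\sigma(k)|\lesssim\mu(l)\mu(n)^3\la k\ra^{-2}.
\]
Let $h(k)=(|k|\la k\ra)^{-1}$, so that $\|h\|_{\ell^2}\lesssim N^{1/2}$. Since $N\mu(n)\le2\max(|k|,|l|)$,
\[
\kappa:=\frac{N\mu(n)}{|l||k|\la k\ra}\le2\big(h(k)+h(l)\big).
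\]
By Young's inequality, a trilinear convolution sum with kernel $h(k)$ or $h(l)$ is at most $CN^{1/2}$ times the product of the three $\ell^2$ norms.

As $|k|=N\mu(k)\la k\ra$, the general term of $\cT_\sigma$ is at most a constant times
\[
\frac{\sy(l)}{|l|}\,\frac{N\mu(k)|\hat F(k)|}{\la k\ra}\,\mu(n)^3|\hat G(n)| .
\]
For $F=v$ this is at most $\kappa\,\sy(l)\sy(k)\sx(n)$. For $G=v$ it is at most $2h(l)\sy(l)\sx(k)\sy(n)$, because $N\mu(n)/|n|=\la n\ra^{-1}\le2\la l\ra^{-1}$. The first estimate follows.

In the second estimate only $|k|\le N$ contributes. Incompressibility gives $|\hat v_3(l)|\le|\hat v(l)||l_h|/|l|$, so
\[
|\hat v(l)\cdot k|\le|\hat v(l)|\big(|k_h|+|k||l_h|/|l|\big).
\]
Since $|k_h|\le\gamma(k)$, the term with $|k_h|$ is $\lesssim\kappa\,\sy(l)\sz(k)\sx(n)$.

For the other term, let $j$ be whichever of $k,n$ has the larger horizontal part, and let $j'$ be the other. Then $0<|l_h|\le2|j_h|$, and the term is at most a constant times
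\[
\frac{N|l_h|}{|l|^2}\,\mu(n)^2\la j\ra^2\Big(\frac1{|j|}+\frac1{M|j_h|}\Big)\sy(l)\sz(j)\sx(j').
\]
If $|l|\ge N$, then $\la j\ra\le2|l|/N$, and the kernel is $\lesssim N^{-1}\le h(k)$. If $|l|\le N$, then $\la j\ra\le2$, and the part containing $1/|j|$ has kernel $\lesssim\kappa$. What remains is
\[
\frac1M\sum_{|l|\le N,\ 0<|l_h|\le2|j_h|}\frac{|l_h|}{|j_h||l|^{3/2}}\,\sz(j)\cdot|l|^{3/2}|\hat v(l)|\,\sx(j').
\]
We have $\sum_{l_3}|l|^{-3}\lesssim|l_h|^{-2}$, and there are $O(|j_h|^2)$ admissible values of $l_h$. Hence the sum over $l$ of $|l_h|^2|j_h|^{-2}|l|^{-3}$ is bounded uniformly in $j$. The Cauchy--Schwarz inequality gives the bound $CM^{-1}ZBX$.
\end{proof}

\begin{lemma}\label{l:step}
There are $c_M>0$ and a constant $C$ independent of $M$ such that, if $\eps N^2\le c_M$ and $E_N\le1$, then
\begin{equation}\label{rec}
E_{2N}\le\Big(\tfrac12+CE_N^{1/2}+CM^{-1}\|B\|_{L^2(\R_+)}\Big)E_N+C\alpha_N .
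\end{equation}
\end{lemma}

\begin{proof}
We first control $Z$. Consider the even vector symbol
\[
\mathfrak b(k)=\mu^2\la k\ra^{-4}\min(|k|/|k_h|,M)^2\,(|k|^2e_3-k_3k).
\]
It satisfies $\mathfrak b\cdot k=0$ and $\mathfrak b_3=\mu^2\gamma^2$. Moreover,
\[
|\mathfrak b|\le M\mu^2\gamma|k|\la k\ra^{-2},\qquad|\nabla\mathfrak b|\le C_MN\mu^3\la k\ra^{-3},\qquad(\mathfrak b\cdot\hat v)\overline{\hat v_3}\le\mu^2\gamma^2|\hat v|^2\le\sy^2 .
\]
Let $I=\la\mathfrak b(D)\cdot v,\rho\ra$, so that $|I|\le MN^2X^2$. We differentiate $I$ mode by mode; the series converge absolutely because $\mathfrak b=O(|k|^{-2})$. The pressure drops out. The two transport terms combine into $\sum_i\la[\mathfrak b_i(D),v\cdot\nabla]v_i,\rho\ra$. By Lemma \ref{l:tri},
\[
Z^2\le\eps I'+Y^2+C_M\eps N^2\big(YZ+N^{1/2}XY^2\big).
\]
For $c_M$ small, integration in time gives $N\int_0^\infty Z^2\le CE_N$.

Next, the symbol $1-\mu^4$ has finite support, so $\sum(1-\mu^4)|\hat V|^2$ satisfies an exact energy balance. Subtracting it from \eqref{EI} gives
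\[
\sum\mu^4|\hat V(t)|^2+2\int_0^t\sum\mu^4|k|^2|\hat v|^2\le X(0)^2+\int_0^t\big(\cT_{\mu^4}(v,v)+\cT_{\mu^4}(\rho,\rho)\big).
\]
The square of the weight at scale $2N$ is at most $\frac14\mu^2+\mu^4$. Lemma \ref{l:tri} now gives \eqref{rec}.
\end{proof}

\subsection{Proof of Theorem \ref{strong}(i)}
All scales below are powers of $2$. By Theorem \ref{main} and Proposition \ref{p:lim}(iv), $\limsup_{\eps\to0}E_K\to0$ as $K\to\infty$. Also
\[
\sum_{N\ge K}\alpha_N\lesssim\sum_k\min(|k|^2/K,|k|)\,|\hat V_0^\eps(k)|^2 .
\]
Let $\eta\le1$ satisfy $C\eta^{1/2}\le1/8$. We can fix $K$, as large as we wish, such that $E_K+C\sum_{N\ge K}\alpha_N\le\eta/4$ for small $\eps$.

As long as $\sum_{K\le L\le N}E_L\le\eta$, we have $\|B\|_{L^2}^2\lesssim\sum_{1\le L\le N}E_L\le C(K,V_0)$. So we can fix $M$, independent of $\eps$ and $N$, such that \eqref{rec} reads
\[
E_{2L}\le\tfrac34E_L+C\alpha_L\qquad(K\le L\le N,\ \eps N^2\le c_M).
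\]
Summing these inequalities gives $\sum_{K\le L\le2N}E_L\le\eta$. The induction therefore continues up to the last scale $N_\eps$ with $\eps N_\eps^2\le c_M$. The recurrence also shows that $E_{N_\eps}\to0$, since $\alpha_N\to0$ as $N\to\infty$ and $\eps\to0$.

Let $\Lambda$ be the largest scale not exceeding $\eps^{-1/2}$. The ratio $\Lambda/N_\eps$ is bounded and $E_{2N}\le2E_N$. Hence
\begin{equation}\label{top}
E_\Lambda\to0,\qquad\limsup_{\eps\to0}\ \sup_{t\ge0}\|P_{>K}P_{\le\Lambda}V(t)\|_{1/2}^2\lesssim\eta .
\end{equation}

By \eqref{EI} and \eqref{rhoE}, $v$ is a Leray--Hopf solution of the Navier--Stokes equations with force $\eps^{-1}\rho e_3$. It therefore coincides with the Fujita--Kato solution on $[0,T^*)$. From the definition of $E_\Lambda$,
\[
\|P_{\le\Lambda}v\|_1^2\le\Lambda E_\Lambda,\qquad\eps^{-1}\|P_{>\Lambda}\rho\|_{-1/2}\le4\Lambda E_\Lambda^{1/2}.
\]
Put $v^\sharp=P_{>\Lambda}v$. Since $\|v\cdot\nabla v\|_{-1/2}\lesssim\|v\|_1^2$, we get
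\[
\frac d{dt}\|v^\sharp\|_{1/2}^2+\|v^\sharp\|_{3/2}^2\le C\Lambda^2E_\Lambda+C\|v^\sharp\|_{1/2}\|v^\sharp\|_{3/2}^2 .
\]
We have $\|v^\sharp\|_{3/2}\ge\Lambda\|v^\sharp\|_{1/2}$ and $\|v^\sharp(0)\|_{1/2}\to0$. For small $\eps$, a continuity argument gives
\[
\|v^\sharp(t)\|_{1/2}^2\le\|v^\sharp(0)\|_{1/2}^2+CE_\Lambda\qquad\text{on }[0,T^*).
\]
It also bounds $\int\|v^\sharp\|_{3/2}^2$ on bounded subintervals. Thus $T^*=\infty$.

Finally, $P_{\le K}r^\eps\to0$ by Theorem \ref{main}. The high modes of $v$ are controlled by \eqref{top} and the last display, and those of $U$ by Proposition \ref{p:lim}(iv). Since $\eta$ is arbitrary, $\sup_t\|r^\eps\|_{1/2}\to0$. \qed

\subsection{Proof of Theorem \ref{strong}(ii)}
It suffices to argue along a sequence $\eps\to0$. The data then form a relatively compact subset of $H^s$. So they are bounded in a norm
\[
\|V\|_*^2=\sum_j4^{js}\kappa_j^2\|\triangle_jV\|^2,\qquad1\le\kappa_j\le\kappa_{j+1}\le2\kappa_j,\quad\kappa_j\to\infty,
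\]
where the $\triangle_j$ are the Littlewood--Paley blocks. Bony's decomposition \cite[Chapter 2]{BCD} gives
\[
\|[\triangle_j,v\cdot\nabla]V\|\lesssim\|\nabla v\|_{L^\infty}\sum_{|i-j|\le4}\|\triangle_iV\|+2^j\|V\|_{L^\infty}\sum_{i\ge j-4}\|\triangle_iv\| .
\]
Since $\cA$ is skew-symmetric, it follows that, uniformly in $\eps$,
\begin{equation}\label{Hs}
\frac d{dt}\|V\|_*^2+\|\nabla v\|_*^2\le C\big(\|\nabla v\|_{L^\infty}+\|V\|_{L^\infty}^2\big)\|V\|_*^2 .
\end{equation}
As $H^s\subset L^\infty$, this gives a local solution, continuous in $H^s$. It persists as long as the bracket is integrable. Every Leray solution coincides with it, by the weak--strong estimate: for the difference $(v',\rho')=V'$ one has $|\la v'\cdot\nabla V,V'\ra|\lesssim\|\nabla v'\|\|\nabla V\|_{L^3}\|V'\|$.

For small $\eps$, part (i) gives $v\in L^4_\loc(\R_+;H^1)$. The force is bounded in $L^2$, so the $H^1$ estimate gives $v\in L^2_\loc(\R_+;H^2)$. The transport equation then bounds $\rho$ in $L^\infty$ on bounded time intervals. Moreover $v\cdot\nabla v\in L^1_\loc(\R_+;L^6)$, and $\nabla e^{t\Delta}\bP$ maps $L^6$ to $L^\infty$ with norm $O(t^{-3/4})$. By Duhamel's formula $\nabla v\in L^1_\loc(\R_+;L^\infty)$. Hence the solution is global.

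Fix $T$. By Proposition \ref{p:lim}(i), the integral over $[0,T]$ of the bracket in \eqref{Hs}, evaluated on $\cL(t/\eps)U$, is bounded by some $I_T$ independent of $\eps$. Consider the largest interval $[0,t]\subset[0,T]$ on which the corresponding integral for $V$ is at most $I_T+1$. There \eqref{Hs} bounds $\|V\|_*$ and $\int\|\nabla v\|_*^2$ uniformly in $\eps$. Interpolating with \eqref{conv} shows that the integral is in fact at most $I_T+o(1)$. So $t=T$ for small $\eps$. The uniform bound on $\|V\|_*$, together with \eqref{conv} and $\kappa_j\to\infty$, gives $R^\eps\to0$ in $C([0,T];H^s)$. \qed

\end{document}
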